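\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\1}{\mathbf{1}}
\renewcommand{\P}{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\begin{document}
\title{An elementary approach to posterior contraction\\ for log-concave densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mariucci, Ray and Szab\'o proved that an exponentiated Dirichlet process mixture prior recovers a log-concave density on $\R$ at the minimax Hellinger rate, up to a logarithmic factor. We give a short, self-contained proof of their theorem. It rests on a single partition of the line, adapted to the true density. The cell counts provide a test against all log-concave alternatives, and the tangents on the cells provide the approximation needed for the prior mass bound. No maximum likelihood, entropy or empirical process theory is used. The argument also improves the rate from $(\log n)n^{-2/5}$ to $(\log n/n)^{2/5}$ and covers the hierarchical and finite-dimensional versions of the prior.
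\end{abstract}

\section{Introduction}

Log-concavity is a shape constraint that allows a density to be estimated without smoothness assumptions or tuning parameters. On the real line the minimax rate in Hellinger distance is $n^{-2/5}$, and the maximum likelihood estimator (MLE) attains it \cite{DW,KS}. See \cite{Sam} for a survey.

Mariucci, Ray and Szab\'o \cite{MRS} proposed a Bayesian method in which the log-density is a Dirichlet process mixture of concave piecewise linear functions. They showed that the posterior contracts at the rate $(\log n)n^{-2/5}$. Following the scheme of \cite{GGV}, their proof has two parts, and both are demanding. The tests come from an exponential inequality for the MLE, which depends on the bracketing entropy bounds of Kim and Samworth \cite{KS} and on separate control of the moments of the MLE. The prior mass bound comes from a piecewise log-linear approximation whose knots must be kept apart, and this takes several pages to construct.

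We replace both parts by elementary arguments. The main observation is that for each log-concave $f_0$ there are $O(k)$ bins such that binning preserves the Hellinger distance from $f_0$ to \emph{every} log-concave $f$, up to a constant factor and an additive error $O(k^{-2})$. The reason is that a concave function whose values are controlled at three well-placed points is controlled on a whole interval. Testing therefore reduces to a multinomial problem with $O(n^{1/5})$ categories. For the prior mass we take the minimum of the tangents to $\log f_0$ on the same cells, together with two lines for the tails. We select the atoms of the Dirichlet process before their weights, so the knots need not be separated.

Several related ideas appear in earlier work. Partition tests with exponentially small errors were studied by Barron \cite{Bar}. Birg\'e's partition for monotone densities \cite{Bir} was used to reduce testing to a multinomial problem in \cite{DDSVV}, and interval decompositions for testing log-concavity appear in \cite{CDGR}. These works concern total variation distance. For Hellinger distance, the closest alternatives to the MLE are the $\rho$-estimators of Baraud and Birg\'e \cite{BB} and the interval-based estimators of Compton and Li \cite{CL}; see also \cite{SWM} for a related testing problem. They combine piecewise approximation with Vapnik--Chervonenkis theory. Their bounds carry logarithmic factors, and so do not yield the general contraction theorem of \cite{MRS} at the rate $n^{-2/5}$. We are not aware of an earlier statement of our binning inequality. Approximating a concave function to order $k^{-2}$ by $k$ tangents is classical \cite{Rote}, and subdivision by both location and slope is also used in \cite{MRS}. Matching atoms and stick-breaking weights one at a time is done in \cite{MRS} for the truncated prior; we apply it to the full process. Other standard steps are credited where they occur.

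Section \ref{sec:main} describes the priors and states the results, and Section \ref{sec:disc} contains a brief discussion. The contraction theorems are proved in Section \ref{sec:proofs}. The partition and its two consequences are established in Section \ref{sec:tech}.

\medskip
\textit{Notation}: Let $\F$ be the set of upper semi-continuous log-concave densities on $\R$. We write $P_f$ for the law with density $f$, $P_0=P_{f_0}$, and $\P_n$ for the empirical measure. Put $h(f,g)=\|\sqrt f-\sqrt g\|_2$ and, for a finite partition $\A$ of $\R$,
\[
h_\A^2(P,Q)=\sum_{A\in\A}\big(\sqrt{P(A)}-\sqrt{Q(A)}\big)^2 .
\]
The Kullback--Leibler neighbourhoods of $f_0$ are
\[
\B(f_0,\eps)=\big\{f\in\F:\ P_0\log(f_0/f)\le\eps^2,\ \ P_0\log^2(f_0/f)\le\eps^2\big\}.
\]
Lebesgue measure is denoted by $|\cdot|$. For a bounded interval $I$, $tI$ is the open interval with the same centre and length $t|I|$. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide constants. These are universal in Propositions \ref{prop:bin} and \ref{prop:maj} and throughout Section \ref{sec:tech}.

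\section{Main Results}\label{sec:main}

We observe $X^n=(X_1,\dots,X_n)$, i.i.d.\ with density $f_0\in\F$. The first result shows that a prior mass condition alone implies contraction.

\begin{theorem}\label{thm:gen}
For all $c,C>0$ there is $M=M(c,C)$ with the following property. Let $n\ge2$, $f_0\in\F$ and $\eps_n\ge cn^{-2/5}$, and let $\Pi_n$ be a prior on $\F$ with
\begin{equation}\label{eq:mass}
\Pi_n\big(\B(f_0,\eps_n)\big)\ge e^{-Cn\eps_n^2}.
\end{equation}
Then
\[
\E_{f_0}\Pi_n\big(f: h(f,f_0)\ge M\eps_n\mid X^n\big)\le \frac{3}{n\eps_n^2}.
\]
\end{theorem}

This contains Theorem 1 of \cite{MRS}, which also requires $\eps_n\lesssim n^{-3/8-\rho}$ for some $\rho>0$.

We next recall the prior of \cite{MRS}. Given an interval $[a,b]=[a_n,b_n]$ of length $D=b-a$, it is the law of $f_W=e^W\1_{[a,b]}/\int_a^be^W$, where
\begin{equation}\label{eq:prior}
W(a+y)=\gamma_1\int_{[0,D]}\frac{u\wedge y}{u}\,dP(u)-\gamma_2y,\qquad 0\le y\le D.
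\end{equation}
The integrand is taken to be $1$ at $u=0$. The parameters $P,\gamma_1,\gamma_2$ are independent and satisfy the following conditions, for some fixed $\eta,\mu\ge0$ and $c_1,c_2>0$.
\begin{itemize}
\item $P$ is a Dirichlet process with base measure $H\1_{[0,D]}$. Here $H$ is a finite measure on $\R^+=[0,\infty)$ with $H(U)\gtrsim|U|/D^\eta$ for all Borel sets $U\subset[0,D]$.
\item $\gamma_1$ has a density $p_{\gamma_1}(x)\gtrsim e^{-c_1x^{1/(4+\mu)}}$ on $\R^+$.
\item $\gamma_2$ has a density $p_{\gamma_2}(x)\gtrsim e^{-c_2|x|^{1/4}}$ on $\R$.
\end{itemize}
For $\alpha>0$ and $\beta\in\R$, let $\F_{\alpha,\beta}$ consist of those $f\in\F$ with $f(x)\le e^{\beta-\alpha|x|}$ for all $x$. Every $f\in\F$ belongs to such a class \cite[Lemma 1]{CS}.

\begin{theorem}\label{thm:main}
Let $f_0\in\F_{\alpha,\beta}$ and let $\Pi_n$ be the above prior with $b_n-a_n\lesssim n^{\mu/5}\log n$. Suppose that, for all large $n$, either
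\begin{itemize}
\item[(a)] $f_0$ vanishes outside $[a_n,b_n]$, or
\item[(b)] $-a_n,b_n\ge(2/\alpha)\log n$.
\end{itemize}
Then, for some $M$ depending only on $\alpha$, $\beta$ and the constants in the prior,
\begin{equation}\label{eq:rate}
\E_{f_0}\Pi_n\big(f: h(f,f_0)\ge M(\log n/n)^{2/5}\mid X^n\big)\to0,
\end{equation}
uniformly over such $f_0$.
\end{theorem}

\begin{remark}
The main theorem of \cite{MRS} (Theorem 3 there) assumes $-a_n,b_n\gg\log n$, $b_n-a_n\lesssim n^{\mu/5}$ and $\mu\le2$. It gives the rate $\max\{(\log n)n^{-2/5},(b_n-a_n)n^{-4/5}\}$, and so follows from case (b). Theorem 2 of \cite{MRS}, for a fixed interval, follows from case (a) with $\mu=0$.
\end{remark}

In the hierarchical version of the prior, the endpoints $(a,b)$ are drawn first from a density satisfying
\begin{equation}\label{eq:hyper}
\pi(a,b)\gtrsim e^{-c_3|a|^q-c_4(b-a)^r},\qquad a<b,
\end{equation}
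for some $c_3,c_4,q,r>0$. Given $(a,b)$, the prior is as above with $\mu=0$.

\begin{theorem}\label{thm:hier}
The hierarchical prior satisfies \eqref{eq:rate}, uniformly over $f_0\in\F_{\alpha,\beta}$.
\end{theorem}

Two finite approximations of $P$ are also considered in \cite{MRS}. Both have $N_n\asymp n^{1/5}\log n$ atoms, drawn independently from the normalized restriction of $H$ to $[0,D]$. The weights are independent of the atoms. They are either Dirichlet$(\kappa/N_n,\dots,\kappa/N_n)$ for a fixed $\kappa>0$, or are obtained by stick-breaking with Beta$(1,H(\R^+))$ proportions, truncated at $N_n$.

\begin{corollary}\label{cor:fin}
Theorems \ref{thm:main} and \ref{thm:hier} remain true for both finite approximations.
\end{corollary}

These two statements contain Theorem 4 and Corollary 1 of \cite{MRS}. All of the results follow from two deterministic facts. The first supplies the tests and the second the prior mass.

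\begin{proposition}\label{prop:bin}
For every $f_0\in\F$ and integer $k\ge2$ there is a partition $\A$ of $\R$ into $O(k)$ intervals such that
\[
h(f,f_0)\lesssim h_\A(P_f,P_0)+k^{-2}\qquad\text{for all }f\in\F.
\]
\end{proposition}

\begin{proposition}\label{prop:maj}
For every $f_0\in\F$ and integer $k\ge2$ there is a function $\bar w$, the minimum of $O(k)$ affine functions with slopes $O(\|f_0\|_\infty k^4)$, such that
\[
e^{\bar w}\ge f_0\qquad\text{and}\qquad\|e^{\bar w/2}-\sqrt{f_0}\|_2\lesssim k^{-2}.
\]
\end{proposition}

\section{Discussion}\label{sec:disc}

A test of $f_0$ may depend on $f_0$ in any way, whereas an estimator may not. We use this freedom to fix the bins in advance, and this is why no covering of $\F$ is needed. The only probabilistic tools are Chebyshev's inequality, Poisson tail bounds and the stick-breaking representations of the priors.

The testing step loses no logarithm. The factor left in \eqref{eq:rate} arises because each of $O(k)$ atoms and weights is located to polynomial accuracy, at a cost of $e^{-O(k\log n)}$ in prior mass. Balancing $k\log n$ against $nk^{-4}$ gives the rate. We do not know whether this factor can be removed for the prior \eqref{eq:prior}. The empirical Bayes choice of $[a,b]$, which \cite{MRS} study numerically, is not treated here.

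\section{Proofs}\label{sec:proofs}

We begin with a multinomial tail bound, obtained by the usual Poissonization argument. Sharper inequalities can be found in \cite{Agr}.

\begin{lemma}\label{lem:mult}
If $X_1,\dots,X_n$ are i.i.d.\ with law $Q$ and $\A$ has $m$ elements, then for all $t>0$,
\[
Q^n\big(h_\A(\P_n,Q)\ge t\big)\le e\sqrt n\,3^me^{-nt^2/2}.
\]
\end{lemma}

\begin{proof}
Let $Y$ be Poisson with mean $\nu$. The Chernoff exponent for either tail at $y$ is $y\log(y/\nu)-y+\nu$. This is at least $(\sqrt y-\sqrt\nu)^2$, because $\log\sqrt{y/\nu}\ge1-\sqrt{\nu/y}$. Thus $Z=(\sqrt Y-\sqrt\nu)^2$ satisfies $\Pr(Z\ge s)\le2e^{-s}$, and so $\E e^{Z/2}\le3$.

The counts $n\P_n(A)$, $A\in\A$, are distributed as independent Poisson variables with means $nQ(A)$, conditioned to sum to $n$. The conditioning event has probability $e^{-n}n^n/n!\ge1/(e\sqrt n)$. Hence $\E\exp\{nh_\A^2(\P_n,Q)/2\}\le e\sqrt n\,3^m$, and Markov's inequality applies.
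\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Take $\A$ from Proposition \ref{prop:bin} with $k=\lceil n^{1/5}\rceil$, and let $C_1$ be the constant in its inequality. Set
\[
t=M\eps_n/(4C_1),\qquad \phi=\1\{h_\A(\P_n,P_0)\ge t\}.
\]
For $M$ large we have $k^{-2}\le2t$. Then $h(f,f_0)\ge M\eps_n$ implies $h_\A(P_f,P_0)\ge2t$, so that $h_\A(\P_n,P_f)\ge t$ whenever $\phi=0$. Since $\A$ has $O(n^{1/5})$ elements and $n\eps_n^2\ge c^2n^{1/5}$, Lemma \ref{lem:mult} gives, for $M=M(c,C)$ large enough,
\[
P_0^n\phi\le e^{-(C+3)n\eps_n^2},\qquad \sup_{f\in\F:\,h(f,f_0)\ge M\eps_n}P_f^n(1-\phi)\le e^{-(C+3)n\eps_n^2}.
\]

The rest is the standard argument of \cite{GGV}. Let $T(x)$ be the average of $\log(f_0/f)(x)$ under $\Pi_n$ conditioned on $\B(f_0,\eps_n)$. Then $P_0T\le\eps_n^2$ and $P_0T^2\le\eps_n^2$. By the inequalities of Jensen and Chebyshev, outside an event of probability at most $1/(n\eps_n^2)$,
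\[
\int\prod_{i=1}^n\frac f{f_0}(X_i)\,d\Pi_n(f)\ge e^{-Cn\eps_n^2}e^{-\sum_iT(X_i)}\ge e^{-(C+2)n\eps_n^2}.
\]
By Bayes' formula and Fubini's theorem, the expectation in the theorem is therefore at most
\[
P_0^n\phi+\frac1{n\eps_n^2}+e^{(C+2)n\eps_n^2}e^{-(C+3)n\eps_n^2}\le\frac3{n\eps_n^2}.\qedhere
\]
\end{proof}

We treat the three choices of $P$ together. Each can be written as
\begin{equation}\label{eq:stick}
P=\sum_ip_i\delta_{\theta_i},\qquad p_i=\xi_i\prod_{j<i}(1-\xi_j).
\end{equation}
Here all the $\theta_i$ and $\xi_i$ are independent, and $\theta_i$ follows the normalized restriction of $H$ to $[0,D]$. For the Dirichlet process, $\xi_i\sim\mathrm{Beta}(1,H([0,D]))$ \cite{Seth}. For Dirichlet weights, $\xi_i\sim\mathrm{Beta}(\kappa/N_n,\kappa(N_n-i)/N_n)$ for $i<N_n$ \cite[Appendix G]{GV17}. The truncated prior has this form by definition.

In the rest of this section, $\eps_n=(\log n/n)^{2/5}$. Constants, and the meaning of ``large $n$'', may depend on $\alpha$, $\beta$ and the constants in the prior.

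\begin{lemma}\label{lem:mass}
Let $f_0\in\F$ vanish outside $[a,b]$, with $\|f_0\|_\infty\le2e^\beta$ and $D=b-a\lesssim n^{\mu/5}\log n$. For each of the three choices of $P$ there is $C\ge1$ such that, for large $n$,
\[
\Pi_n\big(\B(f_0,C\eps_n)\big)\ge e^{-Cn\eps_n^2}.
\]
\end{lemma}

\begin{proof}
Let $k=\lceil(n/\log n)^{1/5}\rceil$, so that $k^{-2}\le\eps_n$ and $k\log n\asymp n\eps_n^2$. Take $\bar w$ from Proposition \ref{prop:maj}, and let $L\asymp k^4$ bound the absolute values of its slopes. On $[a,b]$ we can write
\[
\bar w(a+y)-\bar w(a)=\sum_{i=1}^N\sigma_i(z_i\wedge y)-\bar\gamma_2y,
\]
where $1\le N\lesssim k$, $z_i\in[0,D]$ and $|\bar\gamma_2|\le L$. The $\sigma_i\ge0$ are the drops in slope, so $\sum_i\sigma_i\le2L$. Note that $D\ge1/\|f_0\|_\infty\gtrsim1$. Let $\delta=n^{-B}$, where the constant $B$ is so large that $\delta\le D\wedge1$ and $(2L+1+4LDN+D)\delta\le k^{-2}$.

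\emph{Approximating $\bar w$.} First require that
\begin{equation}\label{eq:atoms}
|\theta_i-z_i|\le\delta,\qquad i\le N.
\end{equation}
Given such atoms, define $\bar\gamma_1=\sum_{i\le N}\sigma_i\theta_i\le2LD$. Choose a probability vector $\bar p$ on $\{1,\dots,N\}$ with $\bar\gamma_1\bar p_i=\sigma_i\theta_i$, and write $\bar p_i=\bar\xi_i\prod_{j<i}(1-\bar\xi_j)$ with $\bar\xi_i\in[0,1]$ and $\bar\xi_N=1$. Next require that
\begin{equation}\label{eq:weights}
|\xi_i-\bar\xi_i|\le\delta\quad(i\le N),\qquad|\gamma_1-\bar\gamma_1|\le\delta,\qquad|\gamma_2-\bar\gamma_2|\le\delta.
\end{equation}
The vectors $p$ and $\bar p$ are the laws of the first success in independent trials with success probabilities $\xi_i$ and $\bar\xi_i$ respectively. Coupling the first $N$ trials gives $\|p-\bar p\|_1\le2N\delta$. Now
\[
\sum_{i\le N}\sigma_i(\theta_i\wedge y)=\bar\gamma_1\sum_{i\le N}\bar p_i\,\frac{\theta_i\wedge y}{\theta_i},
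\]
and the integrand in \eqref{eq:prior} lies in $[0,1]$. Changing in turn the knots, $\gamma_1$, the weights and $\gamma_2$, we obtain
\begin{equation}\label{eq:sup}
\sup_{[a,b]}|W+\bar w(a)-\bar w|\le2L\delta+\delta+4LDN\delta+D\delta\le k^{-2}.
\end{equation}

\emph{The prior probability.} Each condition in \eqref{eq:atoms} has probability $\gtrsim\delta/D^\eta\ge n^{-O(1)}$. We have $D^{1-\eta}\lesssim H([0,D])\le H(\R^+)$, and $N<N_n$ for large $n$. Hence for $i\le N$ the Beta parameters $s,t$ of $\xi_i$ lie in $[n^{-R},R]$ for a constant $R$. The normalizing constant satisfies $\int_0^1x^{s-1}(1-x)^{t-1}dx\le2/s+2/t\le4n^R$. So on the middle half of any subinterval of $[0,1]$ of length $\delta$, the density of $\xi_i$ is at least $(\delta/4)^{2R}/(4n^R)$. Each condition on $\xi_i$ thus has probability at least $n^{-O(1)}$, whatever the value of $\bar\xi_i$. The conditions on $\gamma_1$ and $\gamma_2$ hold with probability
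\[
\gtrsim\delta^2\exp\big\{-c_1(2LD+1)^{1/(4+\mu)}-c_2(L+1)^{1/4}\big\}\ge e^{-O(n\eps_n^2)},
\]
since $LD\lesssim n^{(4+\mu)/5}\log n$ and $n\eps_n^2=n^{1/5}(\log n)^{4/5}$. Conditioning on the atoms and using independence, \eqref{eq:sup} has probability at least $n^{-O(N)}e^{-O(n\eps_n^2)}\ge e^{-O(n\eps_n^2)}$.

\emph{The Kullback--Leibler bounds.} Assume \eqref{eq:sup} and put $g=\exp\{W+\bar w(a)+k^{-2}\}\1_{[a,b]}$. Then $f_0\le g\le e^{2/k^2}e^{\bar w}$ on $\R$, so Proposition \ref{prop:maj} gives $\rho:=\|\sqrt g-\sqrt{f_0}\|_2\lesssim k^{-2}$. We have $f_W=g/Z$, where $Z=\int g\in[1,(1+\rho)^2]$. On $\{f_0>0\}$ let $r=\sqrt{g/f_0}\ge1$, so that $\log(f_0/f_W)=\log Z-2\log r$. Using $\log Z\le Z-1$ and $(r-1)-\frac12(r-1)^2\le\log r\le r-1$,
\begin{align*}
P_0\log(f_0/f_W)&\le\int_{\{f_0=0\}}g+P_0(r^2-1-2\log r)\le\int_{\{f_0=0\}}g+2P_0(r-1)^2\le2\rho^2,\\
P_0\log^2(f_0/f_W)&\le(\log Z)^2+4P_0(r-1)^2\le8\rho^2.
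\end{align*}
Hence $f_W\in\B(f_0,C\eps_n)$ for a constant $C$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:hier} and Corollary \ref{cor:fin}]
In case (a) of Theorem \ref{thm:main}, apply Lemma \ref{lem:mass} and then Theorem \ref{thm:gen} with the sequence $C\eps_n$.

In the other cases we first truncate $f_0$, as in \cite{GV07,MRS}. Let $t_n=(2/\alpha)\log n$, and let $\tilde f_0\in\F$ be the density of $P_0$ conditioned on $[-t_n,t_n]$. The discarded mass is $O(n^{-2})$. Therefore $\|\tilde f_0\|_\infty\le2e^\beta$ for large $n$, $h(f_0,\tilde f_0)=O(n^{-1})$, and the laws of $X^n$ under $f_0$ and $\tilde f_0$ differ by $O(n^{-1})$ in total variation. It is thus enough to prove \eqref{eq:rate} for $\tilde f_0$. In case (b), this follows as in case (a).

For the hierarchical prior, Lemma \ref{lem:mass} with $\mu=0$ applies to $\tilde f_0$ uniformly over $a\in[-t_n-1,-t_n]$ and $b\in[t_n,t_n+1]$. By \eqref{eq:hyper}, this set of endpoints has probability at least $\exp\{-O((\log n)^{q\vee r})\}\ge e^{-n\eps_n^2}$ for large $n$. So \eqref{eq:mass} holds for $\tilde f_0$ with $C\eps_n$ in place of $\eps_n$, and Theorem \ref{thm:gen} applies. Since Lemma \ref{lem:mass} covers all three choices of $P$, the corollary is proved as well.
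\end{proof}

\section{Technical results}\label{sec:tech}

\subsection{Construction of the cells}

Write $f_0=e^w$, let $F$ be its distribution function, and let $w'$ be the right derivative of $w$ on the open interval $S=\{0<F<1\}$. For $x\in S$, concavity gives $f_0(y)\le f_0(x)e^{w'(x)(y-x)}$ for all $y$. Integrate this over $y<x$ if $w'(x)>0$, and over $y>x$ if $w'(x)<0$. The result is
\begin{equation}\label{eq:score}
|w'|\le\frac{f_0}{F\wedge(1-F)}\le\frac{f_0}{F(1-F)}=G'\quad\text{on }S,\qquad\text{where }G=\log\frac F{1-F}.
\end{equation}
This well-known bound also follows from the concavity of $f_0\circ F^{-1}$, see \cite{Bob}.

\begin{lemma}\label{lem:cells}
For every integer $k\ge2$ there are points $x_-<x_+$ with $F(x_-)=1-F(x_+)\asymp k^{-4}$, and a partition of $[x_-,x_+)$ into $O(k)$ half-open intervals $I$, called cells, with the following properties.
\begin{itemize}
\item[(i)] Each $5I$ is contained in $S$, and $w$ oscillates by at most $3$ on it. No point lies in more than $75$ of the intervals $5I$.
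\item[(ii)] The tangent $\ell_I$ to $w$ at the centre of $I$ satisfies $0\le\ell_I-w\le\omega_I$ on $5I$, where $\omega_I\le1$ and $\sum_IP_0(I)\omega_I^2\lesssim k^{-4}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $j\in\mathbb Z$ define the blocks $B_j=\{j\le G<j+1\}$, and put $B_j^*=B_{j-1}\cup B_j\cup B_{j+1}$. Since $G(X_1)$ is standard logistic, $P_0(B_j)\asymp e^{-|j|}$. On $B_j^*$ we have $F(1-F)\asymp e^{-|j|}$, and $w$ oscillates by at most $3$ by \eqref{eq:score}. It follows that $f_0\asymp e^{-|j|}/|B_j|$ on $B_j^*$, and hence that
\begin{equation}\label{eq:block}
|B_{j\pm1}|\asymp|B_j|,\qquad|w'|\lesssim1/|B_j|\quad\text{on }B_j^*.
\end{equation}
Let $[x_-,x_+)$ be the union of the blocks with $-j_0\le j<j_0$, where $j_0=\lceil4\log k\rceil$. We subdivide each of these blocks twice.

First cut $B_j$ into $k_j=k_0\lceil ke^{-|j|/5}\rceil$ equal intervals $Q$. By \eqref{eq:block}, the universal integer $k_0\ge2$ can be chosen so that $5Q\subset B_j^*$. Let $\Delta_Q$ be the oscillation of $w'$ on $5Q$. The intervals $5Q$ split into five families of disjoint intervals and $w'$ is monotone, so \eqref{eq:block} gives $\sum_{Q\subset B_j}|B_j|\Delta_Q\lesssim1$.

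Then cut each $Q$ into $1+\lfloor k_j|B_j|\Delta_Q\rfloor$ equal cells $I$. The block $B_j$ contains $O(k_j)$ cells, so there are $O(k+j_0)=O(k)$ cells in total. We have $5I\subset5Q\subset B_j^*$, and the overlap is at most $5$, $5$ and $3$ at these three levels. This proves (i).

By construction $|I|\Delta_Q\le k_j^{-2}$. So on $5I$ we have $0\le\ell_I-w\le\frac52|I|\Delta_Q\le\omega_I$, where $\omega_I:=3k_j^{-2}\le1$. Finally,
\[
\sum_IP_0(I)\omega_I^2\lesssim\sum_je^{-|j|}\,k^{-4}e^{4|j|/5}\lesssim k^{-4}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:bin}}

For each cell $I$, let $I^-$ and $I^+$ be the two components of $5I\setminus3I$. Let $\A$ be the partition of $\R$ cut out by the endpoints of all the intervals $I,I^-,I^+$. It has $O(k)$ elements and does not depend on $f$.

Fix $f\in\F$ and write $d(A)=(\sqrt{P_f(A)}-\sqrt{P_0(A)})^2$. For any Borel set $A$,
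\begin{equation}\label{eq:crude}
\int_A(\sqrt f-\sqrt{f_0})^2\le P_f(A)+P_0(A)\le3P_0(A)+2d(A).
\end{equation}
We claim that every cell satisfies
\begin{equation}\label{eq:local}
\int_I(\sqrt f-\sqrt{f_0})^2\lesssim d_I+P_0(I)\omega_I^2,\qquad\text{where }d_I=d(I^-)+d(I)+d(I^+).
\end{equation}
Let $\tau\in[0,\infty]$ be the maximum of $|\log(P_f(A)/P_0(A))|$ over $A\in\{I^-,I,I^+\}$. These three intervals have comparable $P_0$-mass by Lemma \ref{lem:cells}(i), and $(e^{t/2}-1)^2\gtrsim t^2\wedge1$. Hence
\begin{equation}\label{eq:tau}
P_0(I)(\tau^2\wedge1)\lesssim d_I.
\end{equation}
If $\tau>1$, then \eqref{eq:local} follows from \eqref{eq:crude} and \eqref{eq:tau}.

Suppose that $\tau\le1$. Put $u=\log(f/f_0)$ and $v=\log f-\ell_I+\tau+\omega_I$. The function $v$ is concave, and by Lemma \ref{lem:cells}(ii),
\[
u+\tau\le v\le u+\tau+\omega_I\qquad\text{on }5I.
\]
By the definition of $\tau$, each of $I^-$ and $I^+$ contains a point where $u\ge-\tau$. At these two points $v\ge0$, so $v\ge0$ on $3I$ by concavity. Similarly $I$ contains a point $y$ with $u(y)\le\tau$. For any $x\in I$ the reflected point $2y-x$ lies in $3I$, and therefore
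\[
0\le v(x)\le v(x)+v(2y-x)\le2v(y)\le4\tau+2\omega_I.
\]
Thus $|u|\le3(\tau+\omega_I)\le6$ on $I$. The left side of \eqref{eq:local} equals $\int_I(e^{u/2}-1)^2f_0$, which is $\lesssim P_0(I)(\tau^2+\omega_I^2)$. Together with \eqref{eq:tau}, this proves the claim.

Now sum \eqref{eq:local} over the cells, and apply \eqref{eq:crude} to $T=\R\setminus[x_-,x_+)$. By Lemma \ref{lem:cells},
\[
h^2(f,f_0)\lesssim d(T)+\sum_Id_I+k^{-4}.
\]
Each of the sets $T,I,I^\pm$ is, up to finitely many points, a union of elements of $\A$. The function $d$ is subadditive on disjoint sets, by the triangle inequality in $\ell^2$. By Lemma \ref{lem:cells}(i), each element of $\A$ is used at most $76$ times. Hence $d(T)+\sum_Id_I\le76\,h_\A^2(P_f,P_0)$. \qed

\subsection{Proof of Proposition \ref{prop:maj}}

We first find a line that handles the left tail. Write $x=x_-$, $p=F(x)\le1/2$ and $s=f_0(x)/p$, so that $|w'(x)|\le s$ by \eqref{eq:score}. Define
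\[
\ell_-(y)=w(x)+4+\max\{w'(x),s/3\}\,(y-x).
\]
We check that $\ell_-\ge w$. If $w'(x)\ge s/3$, then $\ell_-$ lies above the tangent at $x$. Otherwise it still lies above that tangent on $[z,\infty)$, where $z=x-3/s$, because on $[z,x]$ the tangent is at most $w(x)+3$. Moreover $w(z)\le w(x)-1$, since if not, $f_0\ge f_0(x)/e$ on $[z,x]$ and this interval would have mass at least $3p/e>p$. Concavity then gives $w(y)\le w(x)+s(y-x)/3\le\ell_-(y)$ for $y\le z$.

The slope of $\ell_-$ lies in $[s/3,s]$, and so
\[
\int_{-\infty}^{x_-}e^{\ell_-}\le3e^4p\lesssim k^{-4}.
\]
Define $\ell_+$ symmetrically at $x_+$, and let $\bar w$ be the minimum of $\ell_-$, $\ell_+$ and all the $\ell_I$. Then $\bar w\ge w$. By \eqref{eq:score}, every slope is $O(\|f_0\|_\infty k^4)$. On each cell $0\le\bar w-w\le\omega_I\le1$, so Lemma \ref{lem:cells}(ii) gives
\[
\int(e^{\bar w/2}-\sqrt{f_0})^2\lesssim\sum_IP_0(I)\omega_I^2+\int_{-\infty}^{x_-}e^{\ell_-}+\int_{x_+}^\infty e^{\ell_+}\lesssim k^{-4}.
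\]
This completes the proof. \qed

\end{document}
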